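\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{res}{Result}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\title{Global attractors and limit cycles of quantum corrected
generalized Gauss-Bonnet dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The nonlinear late-time behavior of $F(R,G)$ cosmology with the
conformal anomaly is studied for an arbitrary smooth Lagrangian. It is
shown that the flat vacuum Friedmann equation is a Hamiltonian system
with constant friction, whose energy is known explicitly. In the
region where the kinetic coefficient $D$ of this system keeps its
de Sitter sign, every ever-expanding solution that stays in a compact
set converges to a single de Sitter point. This holds for any spatial
curvature and any mixture of barotropic fluids with $\omega>-1$.
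Explicit basins of attraction are obtained, as well as a necessary and
sufficient condition for nonlinear stability which covers critical
points of any degeneracy. For $F=a_1+a_2G\ln G$, an attractor with no
classical counterpart is proved to attract the entire flat vacuum
phase-space. The sign condition on $D$ cannot be dropped. We construct
$F(R,G)$ models with any number of attracting limit cycles, without
changing the critical points or their stability. Such cycles are shown
to be impossible in $f(R)$ gravity.
\end{abstract}

\section{Introduction}

The observed acceleration of the universe~\cite{sn} may be due to a new
form of matter or to a change in the law of gravity. Among the models
of the second kind are the $f(R)$ theories and their extension by the
Gauss-Bonnet invariant $G$,
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\,\left[F(R,G)+{\cal L}_m\right],
\end{equation}
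see~\cite{review} for a review. Conformal quantum fields add their
trace anomaly to the equations of these models, and this term can by
itself support a de Sitter phase~\cite{gs}. To use such a model as dark
energy, one needs to know which initial data end in de Sitter space,
and what the other data do.

The de Sitter points of (\ref{action}) and their linear stability were
found in~\cite{cgz,ag}, and those of general curvature Lagrangians
in~\cite{cz}. Degenerate points were treated in~\cite{ag} by a
low-order expansion. Alimohammadi and Agharafiei~\cite{aa} included the
anomaly. They obtained the corrected critical points of the flat
universe and their linear stability condition, and showed that a
barotropic fluid changes neither. They also found attractors that do
not exist classically. These results describe only small neighborhoods
of the critical points.

More is known for special Lagrangians. Global portraits and Lyapunov
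functions are available for $R+\alpha R^2$~\cite{acu} and, through the
Einstein frame, for $R+\alpha R^n$~\cite{cs}. Einstein gravity with the
anomaly is studied in~\cite{gs,koksma}, and $f(G)$ models in~\cite{cm}.
For $f(R+\mu G)$ there is an effective potential that decides linear
stability, and compactified portraits have been obtained for particular
$f$~\cite{vp}. A general $F(R,G)$ has no Einstein frame of the $f(R)$
type, and we know of no Lyapunov function or convergence theorem for
it, with or without the anomaly.

The present paper supplies both. We find an energy $E$ which is
monotonic as long as one coefficient, $D$, does not change sign. With
it, the local analysis of~\cite{aa} is replaced by a convergence
theorem, explicit basins of attraction and a complete stability test.
We then show that a change of sign of $D$ can produce a different kind
of attractor, on which $H$ oscillates forever and which no analysis of
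critical points can detect. For $R^2$ and anomaly terms, the reduction
to a one-dimensional mechanical problem goes back to~\cite{gs}. Our
convergence argument adapts the one used for damped
oscillators~\cite{hj}. Cosmological limit cycles are known for
noncanonical scalar fields~\cite{osc}, and our construction of them
uses the linearity of the field equation in $F$, as reconstruction
methods do~\cite{review}.

The paper is arranged as follows. The energy function is derived in
section 2. Convergence, stability and limit cycles are the subjects of
section 3. In section 4 the results are applied to the three families
of models considered in~\cite{aa}. Matter and spatial curvature are
treated in section 5.

\section{Quantum corrected energy function of $F(R,G)$ gravity}

Let $F$ be smooth on an open domain, and consider an expanding
($H=\dot a/a>0$) Friedmann-Robertson-Walker (FRW) metric with spatial
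curvature $k$. We use the variables
\begin{equation}
\kappa=\frac{k}{a^2},\qquad u=H^2+\kappa,\qquad v=\frac{\ddot a}{a},
\qquad y=v-u,
\end{equation}
in which $R=6(u+v)$ and $G=24uv$. A prime on a function denotes $d/dx$,
where $x=\ln a$, and subscripts $u,v,y,R,G$ denote derivatives. For
every $k$ one has $u'=2y$. For $k=0$, $u=H^2$ and $y=\dot H$ are just
coordinates on the $R-H$ plane of~\cite{aa}.

The Weyl tensor vanishes, so the anomalous trace is~\cite{bd,aa}
\begin{equation}
T_A=b'G+\beta\,\square R,\qquad \beta=\tfrac23 b+b'',
\end{equation}
where $b,b',b''$ are constants of order $\hbar$. Energy conservation
gives $\rho_A'+4\rho_A=-T_A$, whose general solution is
\begin{equation}\label{rhoA}
\rho_A=-6b'u^2+\beta\Big(H\dot R+uR-\frac{R^2}{12}\Big)+\frac{C_A}{a^4}.
\end{equation}
The constant $C_A$ depends on the quantum state. We count the last term
as part of the matter density $\rho$.

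Now define
\begin{equation}\label{L}
L(u,v)=F\big(6(u+v),24uv\big)-3\beta(u+v)^2 .
\end{equation}
A variation $\delta n$ of the lapse about $n=1$ gives
$\delta u=-2H^2\delta n$ and $\delta v=-2v\,\delta n-H\delta\dot n$.
Varying $\int dt\,na^3L$, one finds the Friedmann equation
\begin{equation}\label{fried}
H^2\left[(L_v)'+2(L_v-L_u)\right]+L-vL_v=\rho-6b'u^2 .
\end{equation}
The last term of (\ref{L}) equals $-\beta R^2/12$, and its contribution
to (\ref{fried}) reproduces the $\beta$-term of (\ref{rhoA}). Since
$H\neq0$, the spatial field equation follows from (\ref{fried}) and the
conservation of matter.

The function $L$ is symmetric, so $L_u=L_v$ at $u=v$. With
$\ell(u)=L(u,u)$ we can therefore write
\begin{equation}\label{split}
L(u,u+y)=\ell+\tfrac12 y\,\ell_u+K(u,y),\qquad K(u,0)=K_y(u,0)=0 .
\end{equation}
The phase-space consists of the points with $u>0$ at which $L$ and
$\ell$ are defined. We introduce
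\begin{equation}
P=K_y,\qquad T=yP-K,
\end{equation}
and the two functions that control the dynamics,
\begin{align}
D(u,y)&=K_{yy}=36\left(F_{RR}+8uF_{RG}+16u^2F_{GG}\right)-6\beta,
\label{D}\\
\Phi(u)&=\ell-\tfrac12u\ell_u+6b'u^2
=\Big[F-\tfrac12RF_R-GF_G\Big]_{R=12u,\;G=24u^2}+6b'u^2. \label{Phi}
\end{align}
From (\ref{split}), $L_v=\frac12\ell_u+P$ and
$L_u=\frac12\ell_u+\frac12y\ell_{uu}+K_u-P$. Eq.(\ref{fried}) then
reads $H^2(P'+4P-2K_u)=\rho-\Phi+T+uP$, that is
\begin{equation}\label{sys}
u'=2y,\qquad P'=2K_u-3P+\frac{T-\Phi}{u}+r,
\end{equation}
where matter and curvature appear only in
\begin{equation}\label{r}
r=\frac{\rho}{u}+\frac{\kappa\,(\rho-\Phi+T+uP)}{u\,(u-\kappa)} .
\end{equation}
Since $P'=Dy'+2yP_u$, the system is regular where $D\neq0$, and we
consider solutions only there. For $r=0$ its critical points are
$(u_c,0)$ with $\Phi(u_c)=0$. These are the de Sitter points
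of~\cite{aa}.

Put $h=\sqrt u$, which equals $H$ when $k=0$, and define
\begin{equation}\label{E}
E=\frac{T}{h}+U(h),\qquad U(h)=\int^h\frac{\Phi(s^2)}{s^2}\,ds .
\end{equation}
The definition of $T$ gives $T'=y(P'-2K_u)$, and $h'=y/h$. Inserting
(\ref{sys}), the terms containing $T$ and $\Phi$ cancel, and we obtain
the exact relation
\begin{equation}\label{law}
E'=\frac{y}{h}\,(r-3P).
\end{equation}
Where $D\ne0$ one can use $(h,P)$ as local coordinates. Then
$\partial T/\partial P=y$ and $\partial T/\partial u=-K_u$, and for
$r=0$ the system becomes
\begin{equation}\label{ham}
h'=\frac{\partial E}{\partial P},\qquad
P'=-\frac{\partial E}{\partial h}-3P .
\end{equation}
So every $F(R,G)$ model is a Hamiltonian system with friction
coefficient $3$. The anomaly shifts $D$ by $-6\beta$ and adds $2b'h^3$
to the potential $U$.

The sign of $E'$ is fixed by $D$. For $\sigma=\pm1$, let $\cD_\sigma$
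be the open set
\begin{equation}
\cD_\sigma=\{(u,y):\ \sigma D(u,\theta y)>0\ \text{ for all }\
0\le\theta\le1\}.
\end{equation}
Each critical point with $D\neq0$ lies in one of these two sets.
Because $P=\int_0^yD\,ds$ and $T=\int_0^ysD\,ds$, on any compact
$\cK\subset\cD_\sigma$ there is a $d>0$ such that
\begin{equation}\label{coer}
\sigma yP\ge d\,y^2,\qquad |P|\ge d\,|y|,\qquad \sigma T\ge0 .
\end{equation}
Thus $\sigma E$ is a Lyapunov function of the flat vacuum system on
$\cD_\sigma$.

In this derivation the form of $F$ was needed only to give $L_u=L_v$ at
$u=v$. This equality holds for any Lagrangian built algebraically from
the Riemann tensor. Indeed, at constant curvature Lorentz invariance
makes its first variation proportional to
$\delta R=6(\delta u+\delta v)$. With $D$ and $\Phi$ defined from $L$,
Results 1, 2, 3 and 5 below therefore hold for these theories too.

\section{Late-time behavior of $F(R,G)$ gravity}

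In this section and the next we take $k=0$ and $\rho=0$, so that $r=0$.
For later use, however, the derivation of Result 1 assumes only that,
for each compact $\cK$, there are $C,\gamma>0$ with
\begin{equation}\label{decay}
|r|\le Ce^{-\gamma x}\quad\text{at all large $x$ for which }(u,y)\in\cK .
\end{equation}

\subsection{Convergence to de Sitter points}

Fix a compact $\cK\subset\cD_\sigma$ and two numbers $p<q$. Call an
interval of $x$ a \emph{crossing} if on it the solution lies in $\cK$,
satisfies $p\le u\le q$, and goes from $u=p$ to $u=q$. We first show:
\begin{quote}
$(*)$ There is no sequence of crossings $I_n$, with left ends
$x_n\to\infty$, such that $\int_{I_n}y^2dx\to0$.
\end{quote}
Suppose there is one. Both $u'$ and $y'$ are uniformly bounded on the
$I_n$. The first bound keeps the lengths of the $I_n$ away from zero,
and the second then gives $\sup_{I_n}|y|\to0$. Take $\bar u\in(p,q)$
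and $\bar x_n\in I_n$ with $u(\bar x_n)=\bar u$. For large $n$ the
interval $[\bar x_n,\bar x_n+1]$ lies in $I_n$, and $u\to\bar u$
uniformly on it. As $P$, $K_u$ and $T$ vanish at $y=0$, integration of
(\ref{sys}) gives
\begin{equation}
P(\bar x_n+1)-P(\bar x_n)\to-\Phi(\bar u)/\bar u .
\end{equation}
The left side tends to zero. Hence $\Phi=0$ on all of $[p,q]$, and on
$I_n$ we have $P'=-3P+O(y^2)+r$. By (\ref{coer}), for large $n$ this
implies $|P|'\le-2|P|+|r|$ almost everywhere. Therefore
\begin{equation}
q-p\le2\int_{I_n}|y|\,dx\le\frac2d\int_{I_n}|P|\,dx
\le\frac1d\Big(|P(x_n)|+\int_{I_n}|r|\,dx\Big)\to0 .
\end{equation}
This contradiction proves $(*)$.

Now let a solution lie in $\cK$ for all large $x$. Eqs.(\ref{law}) and
(\ref{coer}) give $\sigma E'\le-c_1y^2+c_2r^2$ with positive constants.
Since $E$ is bounded, $\int^\infty y^2dx$ is finite. If $u$ had no
limit, it would cross some $[p,q]$ infinitely often, contrary to $(*)$.
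So $u\to u_c$. Also $y\to0$, because $y^2$ is integrable and $y'$ is
bounded. Then $P\to0$ and $P'\to-\Phi(u_c)/u_c$, which requires
$\Phi(u_c)=0$. We have proved:

\begin{res}
A solution which stays in a compact subset of $\cD_\sigma$ as
$a\to\infty$ converges to a single de Sitter point. The critical points
need not be hyperbolic or isolated.
\end{res}

For $F=f(R)$ the hypothesis simplifies, since $D=36f_{RR}-6\beta$
depends only on $R$. Suppose that $R$ stays in a compact interval
$[R_1,R_2]\subset(0,\infty)$ on which $D\neq0$. From $u'=R/3-4u$, the
distance of $12u$ from this interval tends to zero, and $y=R/6-2u$ is
bounded. Along the segment from $(u,0)$ to $(u,y)$ the curvature runs
from $12u$ to $R$, so it eventually stays in a slightly larger interval
on which $D\ne0$. Result 1 applies, and so \emph{in $f(R)$ gravity with
the anomaly, every ever-expanding solution whose curvature stays in
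such an interval tends to de Sitter space.}

Compactness can be read off from the initial data. Call a connected
component $B$ of $\{\sigma E<c\}\subset\cD_\sigma$ a \emph{well of
level $c$} if its closure is a compact subset of $\cD_\sigma$. Since
$\sigma E$ does not increase, a solution starting in $B$ remains there.
It exists for all later times and tends to a critical point in $B$.

For many models no boundedness assumption is needed. Call a model
\emph{coercive} if its whole phase-space is $\cD_\sigma$, all $u>0$
occur in it, and the sets $\{p\le u\le q,\ \sigma T\le c\}$ are compact
subsets of it for all $0<p<q$ and all $c$. Consider a maximal solution
of such a model, and suppose that $u$ has no limit in $[0,\infty]$.
Then it goes from some $p>0$ to some $q>p$ infinitely often. These
passages lie in one compact set, because
$\sigma T\le h(\sigma E_0-\sigma U)$, where the index $0$ denotes
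initial values. Each of them takes at least a fixed number of e-folds,
so they recede to $x=\infty$. On them the monotonic function $\sigma E$
is bounded below, so it has a finite limit. Eq.(\ref{law}) then gives
$\int_{I_n}y^2dx\to0$, contrary to $(*)$.

So $u$ has a limit. If this limit is finite and positive, the solution
eventually lies in a compact subset of $\cD_\sigma$. It then cannot end
at finite $x$, and Result 1 applies. Finally,
$\sigma U\le\sigma E_0$ excludes any limit at which $\sigma U\to+\infty$.

\begin{res}
In a coercive model, $H$ has a limit in $[0,\infty]$ along every
maximal expanding flat vacuum solution. If the limit is neither $0$ nor
$\infty$, the solution exists for all future times and tends to a de
Sitter point. If $\sigma U\to+\infty$ both as $H\to0$ and as
$H\to\infty$, this is the fate of all solutions.
\end{res}

\subsection{Stability of the critical points}

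Consider a critical point with $D_c=D(u_c,0)\neq0$, and let $\sigma$ be
the sign of $D_c$. The eigenvalues of (\ref{sys}) there satisfy
\begin{equation}\label{eig}
\mu^2+3\mu+\frac{m^2}{H_c^2}=0,\qquad m^2=\frac{2\Phi_u(u_c)}{D_c}.
\end{equation}
The stability parameter of~\cite{aa} is $\delta=-6m^2$. If $m^2\ne0$,
linearization decides the problem, and the point is stable when
$\sigma\Phi_u(u_c)>0$.

If $m^2=0$, the eigenvalues are $0$ and $-3$. There is then a $C^2$
center manifold $P=\psi(u)$ with $\psi(u_c)=\psi_u(u_c)=0$. By the
reduction principle~\cite{carr}, the point is stable, asymptotically
stable or unstable whenever it is so for the flow on this manifold. The
manifold can be used without expanding it. Its invariance means
\begin{equation}
2y\,\psi_u=-3\psi-\Phi/u+O(\psi^2),\qquad y=\frac{\psi}{D_c}\,(1+o(1)),
\end{equation}
so $(3+o(1))\psi=-\Phi/u$ as $u\to u_c$. The reduced flow is therefore
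\begin{equation}\label{red}
u'=-\frac{2\,\Phi(u)}{3u_cD_c}\,\big(1+o(1)\big).
\end{equation}
The error is multiplicative, so $u'$ has exactly the zeros and the sign
of $-\sigma\Phi$. A one-dimensional flow is unstable precisely when it
points away from $u_c$ on a whole one-sided neighborhood. This gives:

\begin{res}
Let $w(u)=\sigma\,(u-u_c)\,\Phi(u)$. The de Sitter point is
asymptotically stable if and only if $w>0$ on a punctured neighborhood
of $u_c$. It is unstable if and only if $w<0$ on some interval
$(u_c-\epsilon,u_c)$ or $(u_c,u_c+\epsilon)$. In all other cases it is
Lyapunov stable, and is a limit of other critical points.
\end{res}

In particular, let $\Phi\sim\phi\,(u-u_c)^n$ with $\phi\ne0$. The point
is an attractor exactly when $n$ is odd and $\sigma\phi>0$. For
$n\geq3$ the approach along the center manifold is as
$t^{-1/(n-1)}$. A double zero is always unstable. This corrects the
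rule of~\cite{ag} that a negative quadratic coefficient in the reduced
flow implies stability.

\subsection{Limit cycles}

It is natural to ask whether Result 1 needs $D\neq0$ on the segments
joining the solution to $y=0$, or only on the solution itself. Let
$\Gamma$ be a periodic orbit on which $D\ne0$, with a period of $X$
e-folds. Integrating $E'=-3Ph'$ around it gives $\oint P\,dh=0$. If its
interior belongs to the phase-space, Green's theorem gives
\begin{equation}\label{area}
\iint_{\text{inside }\Gamma}D\,dh\,dy=0 .
\end{equation}
So $\Gamma$ must surround a region where $D$ has the opposite sign.
Moreover, by (\ref{ham}) the flow multiplies the area form
$dh\wedge dP=D\,dh\wedge dy$ by $e^{-3x}$. The Floquet multipliers of
$\Gamma$ are therefore $1$ and $e^{-3X}$, and every such orbit is an
exponential attractor.

We now construct one. Start from any model $F_0$ having a de Sitter
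attractor with $m\ge9H_c$. Its eigenvalues are $-\frac32\pm i\nu$ with
$\nu>8$. For small $A>0$, the solution starting at $(u_c,A\nu/2)$
satisfies
\begin{equation}
u-u_c=Ae^{-3x/2}\sin\nu x+O(A^2)
\end{equation}
in the $C^1$ sense on bounded intervals of $x$. During one turn it
stays in $u<u_*:=u_c+1.1A$. It then returns to $u=u_c$ with
\begin{equation}
y=\tfrac12A\nu\,e^{-3\pi/\nu}+O(A^2)>1.2A,
\end{equation}
where we used $4e^{-3\pi/8}>1.23$.

Over a short interval $J$ centered at $u_c$, the first and second upward
passages are thus graphs $y=Y_1(u)$ and $y=Y_2(u)$, on which
$v>u_*>u$. Let $Y(u)$ be a smooth convex combination of them, equal to
$Y_2$ near the left end of $J$ and to $Y_1$ near the right end. The
graph of $Y$, together with the arc of the solution which leads from
its right end back to its left end, is a smooth closed curve $\Gamma$.
This curve lies in $u<u_*$, and the arc passes over the interior of $J$
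only with $y<0$. It remains to make the graph a solution.

The identity (\ref{law}) holds along any curve with $u'=2y$, if $r$ is
read as the residual of the second equation in (\ref{sys}). Since
$Y\neq0$, the graph is a solution exactly when
\begin{equation}\label{cond}
\frac{dE}{du}+\frac{3P}{2h}=0
\end{equation}
along it. Let $e(u)$ be the left side of (\ref{cond}) for the model
$F_0$. It vanishes near both ends of $J$. Choose a smooth $g(u)$,
supported in the interior of $J$, such that
$\int_J\big(e+3g/2h\big)du=0$, and put
\begin{equation}\label{tau}
\tau(u)=-h\int_{\min J}^{u}\Big(e+\frac{3g}{2h}\Big)du .
\end{equation}
This function is also supported in the interior of $J$. Define
\begin{equation}
\delta L=\chi\big(y-Y(u)\big)\,\big[\,y\,g(u)-\tau(u)\,\big].
\end{equation}
Here $\chi$ is a smooth cutoff, equal to $1$ near zero, and so narrow
that $v>u_*>u$ on the support of $\delta L$.

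The map $(u,v)\mapsto(R,G)$ is a diffeomorphism from $\{v>u\}$ onto
$\{G<R^2/6\}$. Hence $\delta L$ defines a smooth function
$\delta F(R,G)$ with compact support in $\{G<R^2/6\}$. Adding
$\delta F$ to $F_0$ adds $\delta L(u,v)+\delta L(v,u)$ to $L$. The
second term is supported in $u>u_*$, away from $\Gamma$. Both terms
vanish near $y=0$, so $\ell$, $\Phi$ and $U$ do not change. The arc is
not affected, while on the graph
\begin{equation}
\delta P=g,\qquad \delta T=\tau,\qquad \delta D=0 .
\end{equation}
By (\ref{tau}), the condition (\ref{cond}) now holds. So $\Gamma$ is a
periodic solution of $F_0+\delta F$, and $D$ keeps on it its original
nonzero values.

The curve $\Gamma$ and the support of $\delta F$ shrink to the critical
point as $A\to0$. As $\delta F$ vanishes near that point, the
construction can be repeated with smaller $A$ without disturbing the
cycles already made. Finally, the cycles are hyperbolic, and the vector
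field defined by (\ref{fried}) involves at most second derivatives of
$F$. They therefore survive any change of $F$ which is $C^3$-small near
them, and in particular a close polynomial approximation of $F$.

\begin{res}
Let $F_0$ have a de Sitter attractor with $m\ge9H_c$. For every $n$ and
every neighborhood of $(R_c,G_c)$, there is a smooth $F$, equal to
$F_0$ outside this neighborhood and near the curve $G=R^2/6$, which has
$n$ exponentially attracting periodic vacuum solutions with $H>0$ and
$D\ne0$. Such attractors persist under $C^3$-small changes of $F$, and
they occur for polynomial $F$.
\end{res}

The models $F$ and $F_0$ have the same critical points and the same
local portraits, but different attractors. On the cycles, the effective
equation of state parameter $-1-2\dot H/3H^2$ crosses $-1$ infinitely
often. By the statement following Result 1, no $f(R)$ model has a cycle
of this kind with $R>0$.

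\section{Some examples of $f(R)$ and $F(R,G)$ gravities}

For numerical values we use the units of~\cite{aa}, in which $N$
conformal scalars give $b'=-N$ and $\beta=2N$.

\subsection{$F(R,G)=a_1+a_2G\ln G$ models}

The phase-space is $u>0$, $v>0$. One finds $D=24a_2u/v-6\beta$, and
\begin{align}
T&=24a_2u\left[y-u\ln(1+y/u)\right]-3\beta y^2,\\
U&=-\frac{a_1}{H}-2(4a_2-b')H^3 .\label{Ug}
\end{align}
Take
\begin{equation}\label{par}
a_1>0,\qquad b'/4<a_2<0,\qquad \beta\ge0 .
\end{equation}
The classical theory then has no de Sitter point, and the corrected
theory has exactly one, at $R_c^2=24a_1/(4a_2-b')$. Now $D<0$
everywhere, and $-T\to+\infty$ both as $y\to\infty$ and as $y\to-u$,
locally uniformly in $u$. So the model is coercive with $\sigma=-1$.
Also $-U\to+\infty$ at both ends. By Result 2, \emph{every expanding
flat vacuum solution exists for all future times and converges to the
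quantum de Sitter point.} The model $F=1-\frac18G\ln G$ with $N=1$
satisfies (\ref{par}). Its attractor $R_c=\sqrt{48}$, displayed
numerically in~\cite{aa}, is therefore global.

\subsection{$F(R,G)=a_1+a_2R+a_3R^2$ models}

Here $D=72a_3-6\beta$ is constant, and the model is coercive if
$D\neq0$. The energy is
\begin{equation}
E=\frac{D\dot H^2}{2H}+U,\qquad U=-\frac{a_1}{H}+6a_2H+2b'H^3 .
\end{equation}
Let $a_1<0<a_2$, $b'<0$ and $3a_2^2>2a_1b'$. Then $U$ has a minimum at
$H_1$ and a maximum at $H_2>H_1$. As $\hbar\to0$, $H_1$ tends to the
classical de Sitter value, while $H_2^2\sim a_2/|b'|$. This second root
is the singular perturbation found in~\cite{aa}. Whether it affects the
evolution depends on the sign of $a_3$.

If $D>0$, each point with $H<H_2$ and $E<U(H_2)$ lies in a well whose
only critical point is $H_1$. The barrier
\begin{equation}
U(H_2)\sim4a_2^{3/2}|b'|^{-1/2}
\end{equation}
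diverges as $\hbar\to0$. So for $a_3>0$, any given initial data tend to
$H_1$ once $\hbar$ is small enough.

If $D<0$, each point with $H>H_1$ and $E>U(H_1)$ lies in a well whose
only critical point is $H_2$. In the classical theory with $a_3<0$,
data obeying these two inequalities cannot approach or cross $H_1$, so
by Result 2 they have $H\to\infty$. For small $\hbar$ the same data
obey the corrected inequalities and tend to $H_2$. In this case the
anomaly turns classical runaway solutions into asymptotically de Sitter
ones.

For $a_1=a_2=0$ the classical theory has a critical curve. It was
stated in~\cite{aa} that the anomaly reduces such a curve to an
attractor at $R=0$. This is not so when $D>0$ and $b'<0$. Data with
$\dot H=0$ and arbitrarily small $H$ have $E_0<0$, and $2b'H^3\le E_0$
keeps them away from $H=0$. There is no de Sitter point, so Result 2
gives $H\to\infty$.

\subsection{$F(R,G)=a_1+a_2R+a_3R^2-a_4R^2\ln R$ models}

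For $f=-1+2R+\frac56R^2-\frac16R^2\ln R$ with $N=3$, one has
\begin{equation}
\Phi=-1+R-\frac{R^2}{24},\qquad D=6(1-2\ln R),
\end{equation}
where $R=12u$ in $\Phi$. Both roots $2(6\pm\sqrt{30})$ are attractors,
as found in~\cite{aa}, and there is no saddle between them. This is
possible because $D$ changes sign at $R=\sqrt e$. Every ever-expanding
solution with $R$ in a compact subset of $(0,\sqrt e)$ tends to the
smaller root. Every one with $R$ in a compact subset of
$(\sqrt e,\infty)$ tends to the larger root.

For the classical model $f=2-4R+2R^2-R^2\ln R$, one has
$\Phi=\frac12(R-2)^2$ and $D_c\neq0$. Its instability follows from
Result 3 with no further calculation.

\section{The contributions of matter and curvature to attractors}

Now let $k$ be arbitrary, and let $\rho=\sum_i\rho_i$ be a finite sum
of barotropic fluids with constant $\omega_i>-1$. Then
\begin{equation}\label{fluids}
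\rho_i'=-\gamma_i\rho_i,\qquad \gamma_i=3(1+\omega_i)>0,\qquad
\kappa'=-2\kappa .
\end{equation}
The $\rho_i$ may have either sign, so the term $C_A/a^4$ of
(\ref{rhoA}) is included.

On a compact set, and for large $x$, eq.(\ref{r}) gives
$|r|\le C(\sum_i|\rho_i|+|\kappa|)$. So (\ref{decay}) holds, and
Result 1 and its $f(R)$ form remain true.

Eqs.(\ref{sys}) and (\ref{fluids}) form an autonomous system in which
the vacuum plane is invariant. At a critical point the new eigenvalues
are $-\gamma_i$ and $-2$. The center manifold of section 3.2 is then a
center manifold of the full system, and Result 3 is unchanged. On a
periodic orbit the new multipliers are $e^{-\gamma_iX}$ and $e^{-2X}$,
so the cycles of Result 4 still attract.

For $k=0$, eq.(\ref{law}) gives
\begin{equation}
\Big[\sigma\Big(E+\frac{\rho}{h}\Big)\Big]'
=-\frac{3\sigma yP}{h}-\sum_i\frac{\gamma_i\,\sigma\rho_i}{h}.
\end{equation}
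If all $\sigma\rho_i\ge0$, the function in brackets is nonincreasing
and is not smaller than $\sigma E$. It can replace $\sigma E$ in the
derivation of Result 2. That result thus holds with any amount of
ordinary matter when $D>0$.

It remains to find basins of attraction for arbitrary signs and
curvature. Let $B$ be a well of level $c$, and let $h_-$ and $h_+$ be
the least and greatest values of $h$ on its closure $\bar B$. Put
$h_i=h_+$ if $\sigma\rho_i>0$, and $h_i=h_-$ otherwise. Define
\begin{equation}
\cE=\sigma E+\sum_i\sigma\rho_i\Big(\frac1h-\frac1{h_i}\Big).
\end{equation}
Each term of the sum is nonnegative on $\bar B$, so $\cE\ge\sigma E$
there. From (\ref{r}) and (\ref{law}),
\begin{equation}\label{cEp}
\cE'=-\frac{3\sigma yP}{h}
-\sum_i\gamma_i|\rho_i|\Big|\frac1h-\frac1{h_i}\Big|
+\frac{\sigma\kappa\,y\,(\rho-\Phi+T+uP)}{h^3(u-\kappa)} .
\end{equation}
Suppose that $\kappa_0\le h_-^2/2$, and let
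\begin{equation}
M=\max_{\bar B}\ \frac{|y|}{h^5}
\Big(\sum_i|\rho_{i0}|+|T+uP-\Phi|\Big).
\end{equation}
While the solution is in $B$ we have $H^2=u-\kappa\ge u/2$, and
(\ref{cEp}) gives $\cE'\le2M|\kappa|$. Integration yields
$\sigma E\le\cE_0+M|\kappa_0|$. If the right side is less than $c$, the
solution cannot reach the boundary of $B$, on which $\sigma E=c$. Then
$H$ stays between two positive constants, and Result 1 applies. In this
way we arrive at:

\begin{res}
Let $B$ be a well of level $c$. For any spatial curvature and any
barotropic fluids with $\omega_i>-1$, an expanding solution which
starts in $B$ with
\begin{equation}\label{basin}
\kappa_0\le\tfrac12h_-^2,\qquad \cE_0+M|\kappa_0|<c
\end{equation}
exists for all future times and converges to a de Sitter point in $B$.
\end{res}

As an application, take the models (\ref{par}) with $k=0$ and ordinary
matter, $\rho_i\ge0$. With $U$ as in (\ref{Ug}), the set $\{-E<c\}$ is
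a well for every large $c$, and $c=-U(h_-)>a_1/h_-$. Therefore
\begin{equation}
\cE_0\le-E_0+\frac{\rho_0}{h_-}\le-E_0+\frac{\rho_0}{a_1}\,c .
\end{equation}
If $\rho_0<a_1$, this is less than $c$ for large $c$. So the quantum
attractor of section 4.1 attracts all flat initial data with
$\rho_0<a_1$, whatever the initial values of $H>0$ and $G>0$.

\section{Conclusion}

We have shown that the FRW dynamics of $F(R,G)$ gravity with the
conformal anomaly is governed by the two functions $\Phi$ and $D$. The
first locates the de Sitter points, and its sign near them, together
with the sign of $D$, decides their nonlinear stability in all cases
with $D_c\ne0$. As long as $D$ keeps one sign, the energy (\ref{E})
forces every ever-expanding solution that stays in a compact set to one
of these points. It also gives explicit basins of attraction in the
presence of matter and spatial curvature. In coercive models it
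classifies all expanding flat vacuum solutions.

When $D$ changes sign, de Sitter points need not be the only
attractors. Limit cycles can occur, they obey the area rule
(\ref{area}), and they always attract. This behavior is possible in
$F(R,G)$ gravity but not in $f(R)$ gravity.

All these statements concern homogeneous and isotropic solutions, for
which the anomaly fixes the quantum stress tensor up to one constant.
We have not continued solutions through $H=0$, through $D=0$, or
through singularities of $F$. Nor do the results imply stability
against anisotropic or inhomogeneous perturbations, for which $F(R,G)$
models are known to have ghost modes on general
backgrounds~\cite{dt}.

\end{document}
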